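\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Weak-2-local isometries and the Schwarz lemma]{Weak-$2$-local isometries on uniform algebras and Lipschitz algebras via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04, 46H05, 46J10; secondary 30C80, 46E15}
\keywords{Weak-$2$-local isometries, uniform algebras, Lipschitz algebras, Kowalski-S{\l}odkowski theorem, Schwarz lemma}

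\begin{abstract}
We give a short proof of the spherical Kowalski-S{\l}odkowski theorem of Li, Peralta, Wang and Wang, and hence of their result that weak-2-local isometries between uniform algebras are linear. Earlier proofs rest on the differentiability of Lipschitz maps on infinite-dimensional spaces and on the Gleason-Kahane-\.Zelazko theorem. We replace both by Rademacher's theorem in finite dimension and one estimate obtained from the Schwarz lemma. The argument also covers Lipschitz algebras, Oi's extension to non-homogeneous maps, and the classical Kowalski-S{\l}odkowski theorem for unital algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be complex Banach spaces, and let $\mathcal{S}$ be a set of linear maps from $X$ to $Y$. A mapping $\Delta:X\to Y$, not assumed to be linear or continuous, is a \emph{weak-2-local $\mathcal{S}$-map} if, whenever $x,y\in X$ and $\phi\in Y^*$, some $T\in\mathcal{S}$ satisfies
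$$\phi\Delta(x)=\phi T(x)\quad\hbox{and}\quad \phi\Delta(y)=\phi T(y).$$
It is a \emph{2-local $\mathcal{S}$-map} if $T$ can be chosen to agree with $\Delta$ at $x$ and $y$, a notion which goes back to P. \v{S}emrl \cite{Semrl}. We speak of \emph{(weak-)2-local isometries} when $\mathcal{S}$ is the set $\Iso(X,Y)$ of surjective linear isometries, and of \emph{(weak-)2-local isomorphisms} when $\mathcal{S}$ is the set of isomorphisms between two Banach algebras.\smallskip

Two classes of algebras will concern us. A \emph{uniform algebra} is a closed subalgebra of $C(K)$, with $K$ compact Hausdorff, which contains the constants and separates points. For a metric space $E$, the algebra $\Lip(E)$ consists of the bounded complex Lipschitz functions on $E$. Writing $L(f)$ for the Lipschitz constant of $f$, we norm it by $\|f\|_s=L(f)+\|f\|_\infty$ or by $\|f\|_L=\max\{L(f),\|f\|_\infty\}$. The 2-local isometries of Lipschitz algebras were studied by A. Jim\'enez-Vargas and M. Villegas-Vallecillos \cite{JV}. Those of uniform algebras were studied by O. Hatori, T. Miura, H. Oka and H. Takagi, who left the following question open.

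\begin{problem}\label{problem}\cite[Problem 3.12]{HMOT}
Must a 2-local isometry of a uniform algebra be a linear map?
\end{problem}

L. Li, A.M. Peralta, L. Wang and Y.-S. Wang \cite{LPWW} showed that the answer is yes, even for weak-2-local isometries, and they obtained a parallel result for Lipschitz algebras. Let $\T$ be the unit circle and $\sigma(x)$ the spectrum of $x$. Their key result \cite[Proposition 3.2]{LPWW} concerns a map $\Delta$ from a unital complex Banach algebra $A$ to $\C$ which is \emph{1-homogeneous} (that is, $\Delta(\lambda x)=\lambda\Delta(x)$ for $\lambda\in\C$) and satisfies
\begin{equation}\label{eq sph}
\Delta(x)-\Delta(y)\in\T\,\sigma(x-y)\qquad(x,y\in A).
\end{equation}
It says that $\Delta$ is a unimodular multiple of a \emph{character}, that is, of a non-zero multiplicative linear functional. This is a spherical form of the theorem of S. Kowalski and Z. S{\l}odkowski \cite{KS}, in which the factor $\T$ is absent and only $\Delta(0)=0$ is required. S. Oi \cite[Theorem 1]{Oi} later removed the homogeneity from the spherical form, at the unavoidable price of allowing conjugates of characters.\smallskip

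The proofs in \cite{KS,LPWW,Oi} share three ingredients. After a reduction to separable algebras, a theorem of P. Mankiewicz \cite{Man} provides real differentials of $\Delta$ outside a set which is negligible for measures carried by Hilbert cubes. A lemma on real linear functionals, based on the Gleason-Kahane-\.Zelazko theorem, is used to show that these differentials are complex linear. A further lemma \cite[Lemma 2.4]{KS} then turns this almost everywhere statement into holomorphy. The extension to function spaces in \cite{JLS} takes the theorem of \cite{KS} as an input.\smallskip

The purpose of this note is to do without these ingredients. The point is that exact complex linearity of the differentials is more than one needs. To study $\Delta$ on a line $a+\C b$, with $\|b\|\le1$, we restrict it to the finite-dimensional span of $a,1,b,\dots,b^n$. There the Schwarz lemma bounds the $\bar\partial$-derivative in the direction $b$ by $1/n$. Since the line does not depend on $n$, the map $\Delta$ is holomorphic on it. The estimate is proved in Section \ref{sec:2}, where it also yields multiplicativity in a few lines. Section \ref{sec:3} contains the proof of the spherical Kowalski-S{\l}odkowski theorem (Theorem \ref{t KS}) and its applications to Lipschitz algebras and uniform algebras (Theorems \ref{t Lip} and \ref{t uniform}).\smallskip

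Several ideas are borrowed. The plan of differentiating, proving holomorphy and applying Liouville's theorem is that of \cite{KS}. The observation that $\lambda\mapsto\Delta(x+\lambda1)$ is an isometry of the plane is taken from \cite{Oi}, the closest earlier work. Testing a functional on $n$-th powers of linear polynomials and letting $n\to\infty$ is a device of M. Roitman and Y. Sternfeld \cite{RS}. The passage to weak-2-local maps follows \cite{LPWW}. Our contribution is the finite-dimensional $\bar\partial$-estimate and its use to prove linearity.

\section{The spherical Gleason-Kahane-\.Zelazko theorem}\label{sec:2}

From now on $A$ is a unital complex Banach algebra, not necessarily commutative. Spectra and invertibility always refer to $A$. The following lemma will be applied once to get multiplicativity and once to get linearity.

\begin{lemma}\label{l Schwarz}
Let $b\in A$ with $\|b\|\le1$, let $n\ge1$, and let $V$ be a complex subspace of $A$ containing $1,b,\dots,b^n$. Suppose that $P,Q:V\to\C$ are complex linear, that $P(1)=1$ and $Q(1)=0$, and that $|P(v)|\neq|Q(v)|$ for every invertible $v\in V$. Then $|Q(b)|\le 1/n$.
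\end{lemma}

\begin{proof}
For $|z|<1$ the element $(1+zb)^n$ of $V$ is invertible. Hence the polynomials
$$p(z)=P\big((1+zb)^n\big),\qquad q(z)=Q\big((1+zb)^n\big)$$
satisfy $|p|\ne|q|$ throughout the open unit disc. Since $p(0)=1$ and $q(0)=0$, connectedness gives $|q|<|p|$ there. Thus $q/p$ is a holomorphic self-map of the disc fixing $0$, and the Schwarz lemma gives $n|Q(b)|=|(q/p)'(0)|\le1$.
\end{proof}

The next statement is \cite[Proposition 2.2]{LPWW}. After normalization it is the theorem of Gleason, Kahane and \.Zelazko \cite{Gle,KZ,Ze}; see \cite{Badea} for a recent exposition. We claim no novelty here, and include a proof so that the note is self-contained.

\begin{proposition}\label{p GKZ}
Let $F:A\to\C$ be a linear functional with $F(x)\in\T\,\sigma(x)$ for all $x\in A$. Then $\overline{F(1)}F$ is a character.
\end{proposition}

\begin{proof}
The functional $\chi=\overline{F(1)}F$ satisfies $\chi(1)=1$ and vanishes at no invertible element. Take $a\in\ker\chi$ with $\|a\|<1$, and put $P(v)=\chi(v)$ and $Q(v)=\chi(va)$. If $|P(v)|=|Q(v)|$, then $\chi(v(\lambda1-a))=0$ for some $\lambda\in\T$. As $\lambda1-a$ is invertible, $v$ is not. So Lemma \ref{l Schwarz} applies with $V=A$ and every $n$, and $\chi(ba)=0$ whenever $\|b\|\le1$. By scaling, $\chi(ba)=0$ for all $b\in A$ and $a\in\ker\chi$. Taking $a=c-\chi(c)1$ we get $\chi(bc)=\chi(b)\chi(c)$ for all $b,c\in A$.
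\end{proof}

\section{The spherical Kowalski-S{\l}odkowski theorem}\label{sec:3}

We state the theorem in Oi's form, which contains that of Li, Peralta, Wang and Wang.

\begin{theorem}\label{t KS}
Let $\Delta:A\to\C$ satisfy $\Delta(0)=0$ and \eqref{eq sph}. Then $\Delta=\tau\chi$ or $\Delta=\tau\overline{\chi}$ for some $\tau\in\T$ and some character $\chi$ of $A$. In particular, if $\Delta$ is 1-homogeneous, then $\Delta$ is linear and $\overline{\Delta(1)}\Delta$ is multiplicative.
\end{theorem}

Besides elementary complex analysis, the proof needs only Rademacher's theorem \cite[\S3.1]{EG}: \emph{a Lipschitz map between finite-dimensional real normed spaces is differentiable at Lebesgue almost every point}.

\begin{proof}
By \eqref{eq sph} we have $|\Delta(x)-\Delta(y)|\le\|x-y\|$ for all $x,y\in A$.\smallskip

\emph{Step 1: normalization.} For each $x\in A$, condition \eqref{eq sph} shows that $\ell_x(\lambda)=\Delta(x+\lambda1)-\Delta(x)$ is an isometry of the plane fixing $0$. It therefore has the form $\tau\lambda$ or $\tau\overline\lambda$ with $\tau\in\T$. The real linear map $\ell_x-\ell_0$ is bounded by $2\|x\|$ on all of $\C$, so $\ell_x=\ell_0$. Since $\ell_0^{-1}$ is additive and preserves moduli, $\ell_0^{-1}\circ\Delta$ again satisfies the hypotheses. Replacing $\Delta$ by this map, we may assume that
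\begin{equation}\label{eq unit}
\Delta(x+\lambda1)=\Delta(x)+\lambda\qquad(x\in A,\ \lambda\in\C),
\end{equation}
and we must show that $\Delta$ is a character.\smallskip

\emph{Step 2: the differential is nearly complex linear.} Fix $a,b\in A$ with $\|b\|\le1$. Let $n\ge1$, and let $V$ be the complex span of $a,1,b,\dots,b^n$. Suppose that $\Delta|_V$ has a real differential $D:V\to\C$ at a point $x\in V$. We claim that
\begin{equation}\label{eq CR}
|D(b)+iD(ib)|\le 2/n.
\end{equation}
For $v\in V$ and $t>0$, the quotient $(\Delta(x+tv)-\Delta(x))/t$ lies in the compact set $\T\,\sigma(v)$, and hence so does $D(v)$. In particular $D$ vanishes at no invertible element. Write $D=P+\overline{Q}$, where
$$P(v)=\tfrac12\big(D(v)-iD(iv)\big),\qquad Q(v)=\tfrac12\,\overline{\big(D(v)+iD(iv)\big)}$$
are complex linear. By \eqref{eq unit} we have $D(\lambda1)=\lambda$, so $P(1)=1$ and $Q(1)=0$. If $|P(v)|=|Q(v)|$, then $D(\lambda v)=\lambda P(v)+\overline{\lambda Q(v)}$ vanishes for some $\lambda\in\T$, and so $v$ is not invertible. Lemma \ref{l Schwarz} now gives \eqref{eq CR}.\smallskip

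\emph{Step 3: $\Delta$ is holomorphic on lines.} Put $g_x(\lambda)=\Delta(x+\lambda b)$, where $\lambda=s+it$, and let $R\subset\C$ be a rectangle with sides parallel to the axes. By the theorems of Rademacher and Fubini, almost every $x\in V$ has the property that $\Delta|_V$ is differentiable at $x+\lambda b$ for almost every $\lambda\in\C$. For such $x$, \eqref{eq CR} says that $|\partial_sg_x+i\partial_tg_x|\le2/n$ almost everywhere. Since $g_x$ is Lipschitz, the fundamental theorem of calculus holds on horizontal and vertical segments, and gives
$$\Big|\int_{\partial R}g_x(\lambda)\,d\lambda\Big|
=\Big|\iint_R(\partial_sg_x+i\partial_tg_x)\,ds\,dt\Big|
\le\frac{2\operatorname{area}(R)}{n}.$$
The contour integral is continuous in $x$, so it obeys this bound for every $x\in V$, and in particular for $x=a$. But $g_a$ does not depend on $n$. Hence $\int_{\partial R}g_a(\lambda)\,d\lambda=0$ for every such $R$, and $g_a$ is entire by Morera's theorem.\smallskip

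\emph{Step 4: conclusion.} Since $|g_a'|\le1$, Liouville's theorem shows that $g_a$ is affine. The same holds for $g_0$, so $g_0(\lambda)=\lambda\Delta(b)$. As $|g_a-g_0|\le\|a\|$, the two functions have the same slope, that is,
$$\Delta(a+\lambda b)=\Delta(a)+\lambda\Delta(b)\qquad(a,b\in A,\ \|b\|\le1,\ \lambda\in\C).$$
Thus $\Delta$ is linear. It is unital by \eqref{eq unit}, so it is a character by Proposition \ref{p GKZ}.\smallskip

For the last assertion, note that $\tau\overline\chi$ is not 1-homogeneous.
\end{proof}

\begin{remark}
If $\Delta(0)=0$ and $\Delta(x)-\Delta(y)\in\sigma(x-y)$ for all $x,y$, then $\Delta(\lambda1)=\lambda$, and Theorem \ref{t KS} makes $\Delta$ a character. So the argument also proves the original Kowalski-S{\l}odkowski theorem for unital algebras.
\end{remark}

Both applications come from the following consequence of Theorem \ref{t KS}.

\begin{corollary}\label{c transfer}
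Let $Y$ be a complex Banach space, let $\Phi\subseteq Y^*$ separate the points of $Y$, and let $\mathcal S$ be a set of linear maps from $A$ to $Y$. Suppose that $\phi T(x)\in\T\,\sigma(x)$ for all $\phi\in\Phi$, $T\in\mathcal S$ and $x\in A$. Then every weak-2-local $\mathcal S$-map $\Delta:A\to Y$ is linear.
\end{corollary}

\begin{proof}
Fix $\phi\in\Phi$. The definition, applied to the pair $x,\lambda x$, shows that $\phi\Delta$ is 1-homogeneous, and in particular that $\phi\Delta(0)=0$. Applied to the pair $x,y$, it provides $T\in\mathcal S$ with
$$\phi\Delta(x)-\phi\Delta(y)=\phi T(x-y)\in\T\,\sigma(x-y).$$
By Theorem \ref{t KS} the map $\phi\Delta$ is linear. Since $\Phi$ separates points, $\Delta$ is linear.
\end{proof}

We turn to Lipschitz algebras. The set $\Iso(\Lip(E),\Lip(F))$ is called \emph{canonical} if each of its elements has the form $f\mapsto\tau\,(f\circ\varphi)$, with $\tau\in\T$ and $\varphi:F\to E$ a surjective isometry. The next result contains \cite[Theorem 3.4 and Remark 3.5]{LPWW}.

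\begin{theorem}\label{t Lip}
Let $E$ and $F$ be metric spaces, and give $\Lip(E)$ and $\Lip(F)$ both the norm $\|.\|_s$ or both the norm $\|.\|_L$. Suppose that $\Iso(\Lip(E),\Lip(F))$ is canonical or, more generally, that each of its elements has the form $f\mapsto\tau\,(f\circ\varphi)$ for some maps $\tau:F\to\T$ and $\varphi:F\to E$. Then every weak-2-local isometry from $\Lip(E)$ to $\Lip(F)$ is linear.
\end{theorem}

\begin{proof}
Let $Y=\Lip(F)$ and $\mathcal S=\Iso(\Lip(E),\Lip(F))$, both taken for the given norm, and let $\Phi$ be the set of evaluations at points of $F$. Once $\mathcal S$ is fixed, the norm of the domain plays no part in the definition of a weak-2-local $\mathcal S$-map. So in both cases we may take for $A$ the Banach algebra $(\Lip(E),\|.\|_s)$. Every value of $f\in A$ belongs to $\sigma(f)$, and therefore Corollary \ref{c transfer} applies.
\end{proof}

We finish with the main theorem of \cite{LPWW}, which is Theorem 3.9 there. In place of the description of the isometries between uniform algebras, we use only the classical extreme point argument of R.F. Arens and J.L. Kelley \cite{AK}.

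\begin{theorem}\label{t uniform}
Let $A$ be a uniform algebra, and let $B$ be a closed subalgebra of $C(\Omega)$ containing the constants, where $\Omega$ is a compact Hausdorff space. Then all weak-2-local isometries and all weak-2-local isomorphisms from $A$ to $B$ are linear.
\end{theorem}

\begin{proof}
Let $A\subseteq C(K)$, and write $\delta_t$ for the evaluation at $t\in K$. The set $M=\{\tau\delta_t:\tau\in\T,\ t\in K\}\subset A^*$ is weak$^*$ compact, and $\|f\|=\max_{\psi\in M}\operatorname{Re}\psi(f)$ for $f\in A$. By the Hahn-Banach theorem, the closed unit ball of $A^*$ is the weak$^*$ closed convex hull of $M$. Milman's theorem \cite[Theorem 3.25]{Rudin} says that if a compact set has compact closed convex hull, then it contains all extreme points of that hull. So the extreme points of the ball lie in $M$.

Let $\Phi$ be the set of extreme points of the closed unit ball of $B^*$. It separates the points of $B$ by the Krein-Milman theorem. If $T\in\Iso(A,B)$ and $\phi\in\Phi$, then $\phi T$ is an extreme point of the closed unit ball of $A^*$, because $T^*$ is a surjective linear isometry. Hence $\phi T=\tau\delta_t$ for some $\tau\in\T$ and $t\in K$, and $\phi T(f)=\tau f(t)\in\T\,\sigma(f)$ for all $f\in A$. Corollary \ref{c transfer} settles the case of isometries.

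Finally, the norms of $A$ and $B$ coincide with the spectral radii, so every algebra isomorphism from $A$ onto $B$ belongs to $\Iso(A,B)$. Weak-2-local isomorphisms are therefore weak-2-local isometries.
\end{proof}

In particular, 2-local isometries between uniform algebras are linear, which is the affirmative answer to Problem \ref{problem} found in \cite{LPWW}.

\end{document}
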